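\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{(a)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Fractional parts of powers avoiding an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for any real number $\alpha$ with $|\alpha|>1$ and any real
sequence $(\eta_n)_{n\ge0}$, there exists $\xi>0$ such that
$\xi\alpha^n+\eta_n$ stays at distance at least $c(1-1/|\alpha|)$ from the
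integers, where $c>0$ is an absolute constant. For geometric progressions this
removes the logarithm from the bound of Peres and Schlag. For every $\alpha$ the
result is optimal up to the value of $c$.
\end{abstract}

\section{Introduction}

How short can an interval of $\R/\Z$ be if it contains a whole geometric
progression $(\xi\alpha^n)_{n\ge0}$ with $\xi>0$? The best known instance is
Mahler's unsolved problem \cite{Mahler}, where $\alpha=3/2$ and the interval is
$[0,1/2)$. For coprime $p>q>1$, Flatto, Lagarias, and Pollington \cite{FLP} and
Dubickas \cite{D1} showed that the length is at least $1/p$ if $\alpha=p/q$. Lu
and Zheng \cite{LZ} obtained the bound $(1+q/p-q^2/p^2)/p$ for $\alpha=-p/q$. In
the opposite direction, Tijdeman \cite{Tij} showed that the length
$1/(\alpha-1)$ can be attained for every $\alpha>2$.

If the terms behaved independently, the critical length would be $1/|\alpha|$.
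For $\alpha=1+\epsilon$ close to $1$, one should therefore be able to avoid an
interval of length proportional to $\epsilon$. That some interval can be avoided
follows from work of Khintchine \cite{Kh}, Pollington \cite{Pol}, and de Mathan
\cite{dM} on lacunary sequences. Katznelson \cite{Kat} reached the order
$\epsilon^2/\log(1/\epsilon)$, and Akhunzhanov and Moshchevitin \cite{AM} and
Dubickas \cite{D2} the order $\epsilon^2$. The method of Peres and Schlag
\cite{PS} gives, for any positive sequence with $t_{n+1}/t_n\ge1+\epsilon$,
where $0<\epsilon<1/4$, and any real numbers $\eta_n$, a number $\xi$ such that
\begin{equation}\label{eq:PS}
\inf_{n\ge0}\|\xi t_n+\eta_n\|\gg\epsilon/\log(1/\epsilon)
\end{equation}
(see \cite[Section~1.5]{Mos} for this inhomogeneous form, noted by Dubickas).
Throughout, $\|x\|$ is the distance from $x$ to $\Z$. The same logarithm appears
in the work of Bugeaud and Moshchevitin \cite{BM}, where $\xi$ is fixed and
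$\alpha$ varies. In this paper, we reach the predicted order for every geometric
progression.

\begin{theorem}\label{t:1}
There is an absolute constant $c_0>0$ with the following property. For any real
number $\alpha$ with $|\alpha|>1$ and any interval $I\subseteq\R/\Z$ of length
$|\alpha|^{-c_0}$, there exists $\xi>0$ such that $\xi\alpha^n\bmod1$ lies in
$I$ for all $n\ge0$.
\end{theorem}

For example, if $\alpha=\pm(q+1)/q$, any given interval of length $c_0/(4q)$
can be avoided. We know of no earlier published bound of order better than
$1/(q\log q)$ in this case. Theorem~\ref{t:1} follows from a result for moving
intervals, whose order of magnitude is optimal for each $\alpha$.

\begin{theorem}\label{t:2}
For any $0<\gamma<1$ there exists $c>0$ such that, for any real number $\alpha$
with $|\alpha|>1$ and any real sequence $(\eta_n)_{n\ge0}$, the set of $\xi>0$
satisfying
\begin{equation}\label{eq:main}
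\inf_{n\ge0}\|\xi\alpha^n+\eta_n\|\ge c\,(1-1/|\alpha|)
\end{equation}
has Hausdorff dimension at least $\gamma$. Moreover, for any such $\alpha$ and
any $c>1/2$, there is a sequence $(\eta_n)_{n\ge0}$ for which \eqref{eq:main}
has no real solution.
\end{theorem}

The logarithm in \eqref{eq:PS} comes from adding up the losses caused by about
$\log(1/\epsilon)$ consecutive dyadic ranges of terms. We analyze one range at a
time. It forbids neighborhoods of about $1/\epsilon$ arithmetic progressions.
Where their union resembles a Poisson process, it can be avoided at a cost that
is summable over all scales. The key step, Proposition~\ref{p:key}, shows that
elsewhere the positions of many progressions are nearly determined by those of a
small sample. Dobrowolski's theorem \cite{Dob} supplies enough linear
independence among the powers of $\alpha$ to make this very unlikely. The
sampling argument is modeled on the container method \cite{KW,BMS,ST}, and the
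final avoidance of unlikely events follows the idea of \cite{PS}.

Our constants are extremely small, so the theorems give nothing new for
$\alpha=3/2$ and leave Mahler's problem open. The proof uses the multiplicative
structure of the sequence, and does not decide whether the logarithm in
\eqref{eq:PS} can be removed for all lacunary sequences.

\section{Proof of Theorem \ref{t:2}}

Replacing $\eta_n$ by $(-1)^n\eta_n$ if necessary, we assume $\alpha>1$. Let
$M=\lceil\log2/\log\alpha\rceil$. Then
\begin{equation}\label{eq:M}
\alpha^{M-1}<2,\qquad \alpha-1\ge1/(2M),\qquad 1-1/\alpha\le2/M.
\end{equation}
Fix an integer $B\ge10^{12}$ with $1-2/B\ge\gamma$, and put
\[b=2^B,\qquad A=60000,\qquad X=M^{1/10000}.\]
Implied constants depend only on $B$. Unless stated otherwise, we assume that
$M$ is sufficiently large in terms of $B$.

A \emph{node} is an interval $[ib^v,(i+1)b^v)$ with $i,v\in\Z$. Each node has
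$b$ children. A \emph{half-tree} is obtained by starting from one node, the
root, and keeping exactly $b/2$ children of every node that is kept. A
\emph{random path} in a half-tree chooses uniformly among these children at each
step.

We will let nodes \emph{ban} some of their descendants. A ban on a node $h$
levels below has \emph{weight} $(4/b)^h$. Thus banning a proportion $\theta$ of
the nodes $h$ levels below has total weight $4^h\theta$. By the choice of $B$,
\begin{equation}\label{eq:cheap}
4^h\le X^{1/100}\quad\text{if }b^h\le M^{2A}.
\end{equation}
The following is a standard potential argument, close to the Cantor
constructions of Badziahin and Velani \cite{BV}.

\begin{lemma}\label{l:tree}
Assume that the bans issued by each node have total weight at most $1/4$. Then
every node $I_0$ is the root of a half-tree containing no node banned by $I_0$
or by a descendant of $I_0$.
\end{lemma}

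\begin{proof}
For a node $I\subseteq I_0$, let $\phi(I)=\sum(4/b)^h$, where the sum is over
the bans on nodes $J\subseteq I$ issued by nodes $I'$ with
$I\subseteq I'\subseteq I_0$, and $J$ lies $h$ levels below $I$. Then
$\phi(I_0)\le1/4$. If $\phi(I)\le1/2$, then $I$ itself is not banned, and the
bans counted in $\phi(I)$ contribute $(b/4)\phi(I)\le b/8$ in total to the
children of $I$. At least $b/2$ children receive at most $1/4$ from them, and
these children satisfy $\phi\le1/2$.
\end{proof}

We need two arithmetic properties of the powers of $\alpha$.

\begin{lemma}\label{l:mult}
For any $x\in\R$, there are at most $X$ integers $0\le j<M$ such that
$x\alpha^j$ is within $M^{2-A}$ of an integer $k_j\in[1,M^3]$.
\end{lemma}

\begin{proof}
Let $J$ be the set of these $j$ and let $h=A/3$. By \eqref{eq:M}, the $k_j$ are
distinct. For $j_1,\dots,j_h\in J$,
\[|k_{j_1}\dotsm k_{j_h}-x^h\alpha^{j_1+\dots+j_h}|
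\le h(2M^3)^{h-1}M^{2-A}<1/2.\]
So the product $k_{j_1}\dotsm k_{j_h}$ takes at most $hM$ values. By the divisor
bound, each value is taken $O(M^{1/2})$ times. Hence $|J|^h\le M^2=X^h$.
\end{proof}

\begin{lemma}\label{l:indep}
There is an integer $1\le K\le(\log M)^5$ such that $|f(\alpha)|\ge\exp(-M^5)$
for every nonzero $f\in\Z[x^K]$ of degree less than $M$ in $x$ whose
coefficients have absolute value at most $M$.
\end{lemma}

\begin{proof}
Write $\cM$ for the Mahler measure. If $K=1$ fails for some polynomial, then
that polynomial has a root $\beta$ with $|\alpha-\beta|<\exp(-M^4)$. This root
has degree $d<M$ and satisfies $\cM(\beta)\le M^2$ and $|\beta|>1$.
Dobrowolski's theorem \cite{Dob} implies that a nonzero algebraic number of
degree less than $M$ is either a root of unity or has
$\log\cM\gg(\log M)^{-3}$. The latter holds for $\beta$.

We recall Dobrowolski's observation that $\deg\beta^K<d$ for at most $\log_2d$
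primes $K$. Group the conjugates of $\beta$ into classes according to their
$k$-th powers. Each class has $d_k=d/\deg\beta^k$ elements. If $k$ and $l$ are
coprime, distinct members of a $k$-class lie in distinct $l$-classes, so that
$d_{kl}\ge d_kd_l$. The observation follows.

Choose a prime $K\in[(\log M)^5/2,(\log M)^5]$ with $\deg\beta^K=d$. Then
$\cM(\beta^K)=\cM(\beta)^K>M^2$. Therefore $f(\beta)\ne0$ for every $f$ as in
the statement, and Liouville's inequality gives $|f(\beta)|\ge M^{-4M}$. Since
$|f(\alpha)-f(\beta)|\le M^33^M\exp(-M^4)$, the lemma follows.
\end{proof}

For $t\ge0$, the \emph{generation} $G_t=\{n: 2^t\le\alpha^n<2^{t+1}\}$ consists
of at most $M$ consecutive integers. Whenever we discuss $G_t$, points and
lengths refer to the coordinate $x=2^t\xi$. For $n\in G_t$, put
\[\omega_n=\alpha^n/2^t\in[1,2),\qquad P_n=\{x\in\R:\omega_nx+\eta_n\in\Z\}.\]
The \emph{cells} and \emph{windows} of $G_t$ are the nodes of lengths $\delta$
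and $R$, respectively, where
\[1/(2b^2M)<\delta\le1/(2bM),\qquad M^A\le R<bM^A.\]
A given node is a window for at most $B$ generations, and likewise for the other
kinds of nodes defined below. Our aim is to find $\xi$ such that, for every $t$,
\begin{equation}\label{eq:aim}
\operatorname{dist}(2^t\xi,P_n)\ge\delta\quad\text{for all }n\in G_t.
\end{equation}
By \eqref{eq:M}, this implies \eqref{eq:main} with $c=1/(4b^2)$.

Fix a generation $G_t$. A \emph{signature} of size $m\ge\sqrt M$ is a set of $m$
pairs $(n,z_n)\in G_t\times\R/\Z$ whose indices $n$ are distinct and congruent
modulo $K$. A window with left endpoint $x_0$ \emph{matches} the signature if
$\|\omega_nx_0-z_n\|\le1/M$ for all these pairs.

\begin{lemma}\label{l:sig}
Let $I$ be a node of length at least $\exp(M^5)$ in a half-tree. The probability
that the window on a random path from $I$ matches a given signature of size $m$
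is at most $M^{-m/60}$.
\end{lemma}

\begin{proof}
Let $\omega$ and $z$ be the vectors formed by the $\omega_n$ and $z_n$ of the
signature. By Lemma~\ref{l:indep}, the numbers $k\cdot\omega$ with integer
entries $0\le k_n\le M^{1/4}$ form a set of at least $M^{m/4}$ points, whose
mutual distances lie in $[\exp(-M^5),M^2)$. Call an integer $i$ active if one of
these distances lies in $[M^{-i-1},M^{-i})$. A subset of diameter less than
$M^{-i}$ is a union of $M$ sets of diameter less than $M^{-i-1}$, and one set
suffices if $i$ is not active. So at least $m/4$ integers are active. Discard
those $\le A$ and every second one of the rest. We obtain $s=\lceil m/9\rceil$
numbers $\tau_i=k^{(i)}\cdot\omega$, with integer entries
$|k^{(i)}_n|\le M^{1/4}$, such that
\[\tau_1\ge\exp(-M^5),\qquad\tau_{i+1}\ge M\tau_i,\qquad\tau_s\le M^{-A-1}.\]

Let $I_i$ and $J_i$ be the largest nodes on the path of length at most
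$1/\tau_i$ and $M^{-1/5}/\tau_i$, respectively. Then
$I_1\supseteq J_1\supseteq I_2\supseteq\dots\supseteq J_s$, and $J_s$ contains
the window. For $y_i\in\R/\Z$, the set
$\{x\in I_i:\|\tau_ix-y_i\|\le M^{-1/5}\}$ meets $O(1)$ nodes of the length of
$J_i$. Given $I_i$, each of them is visited with probability
$O(M^{-(1-1/B)/5})$. Hence, for fixed $y_1,\dots,y_s$, the event
\begin{equation}\label{eq:lac}
\|\tau_ix_0-y_i\|\le M^{-1/5}\qquad(1\le i\le s)
\end{equation}
has probability at most $M^{-s/6}$.

Let $C=[-1/M,1/M]^m$, and let $C'$ be the set of $w\in C$ with
$|k^{(i)}\cdot w|\le M^{-1/5}$ for all $i$. By Hoeffding's inequality,
$C\setminus C'$ has relative volume at most $2s\exp(-M^{1/10}/2)\le1/2$. Take a
maximal family of disjoint sets $w+C'/2$ with $w\in C$. They lie in $3C/2$, so
there are at most $2\cdot3^m$ of them, and the corresponding sets $w+C'$ cover
$C$. If the window matches the signature, then \eqref{eq:lac} holds with
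$y_i=k^{(i)}\cdot(z+w)$ for one of these $w$. Finally,
$2\cdot3^mM^{-s/6}\le M^{-m/60}$.
\end{proof}

Next we study how two of the progressions $P_n$ interact. Two points are
\emph{close} if their distance is at most $X/M$. Given a window, let
$R\kappa(n,n')$ be the number of close pairs in $P_n\times P_{n'}$ with both
points within distance $1$ of the window. For $1\le j<M$, use Dirichlet's
theorem to fix coprime positive integers $a_j$, $q_j$ with
\[q_j\le M^AX^{20},\qquad|\Delta_j|\le M^{-A}X^{-20},\qquad
\text{where }\Delta_j=q_j\alpha^j-a_j.\]
Strong correlations occur only when $q_j$ is small, and we treat the cases
$\Delta_j\neq0$ and $\Delta_j=0$ differently.

Call $j$ \emph{resonant} if $q_j\le X^8$ and $\Delta_j\ne0$. An index
$n\in G_t$ is \emph{regular} in a window if $\kappa(n,n+j)=0$ for every resonant
$j$ with $n+j\in G_t$.

For the case $\Delta_j=0$ we color the points. Suppose that some $\alpha^j$,
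$1\le j<M$, is rational, and let $j_0$ be the least such $j$. The denominator
$q$ of $\alpha^{j_0}$ is at least $2$ by \eqref{eq:M}. Let $Q=q^{d_0}$ be the
largest power of $q$ not exceeding $X^8$. The \emph{depth} of $x\in P_n$ is the
largest $d\in\{0,\dots,d_0\}$ such that $n+dj_0\in G_t$ and $x$ is close to a
point of $P_{n+dj_0}$. Its \emph{color} is the pair
\[\chi=\bigl(d,\ \lfloor n/j_0\rfloor\bmod(d+1)\bigr).\]
If there is no such $j$, let $Q=1$ and give all points the color $(0,0)$. There
are $O(\log^2M)$ colors.

The set $P_n^\chi$ of points of $P_n$ of color $\chi$ has period $Q/\omega_n$.
Let $\lambda_n^\chi$ be $\delta$ times its number of points per unit length. For
$1\le d\le d_0$, at most one of any $q^d$ consecutive points of $P_n$ is close
to $P_{n+dj_0}$, because $4X/M<q^{-d}$. So a color of depth $d$ satisfies
\begin{equation}\label{eq:lambda}
\lambda_n^\chi\le2^{-d}/(bM).
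\end{equation}
Define $\kappa^\chi(n,n')$ like $\kappa(n,n')$, using
$P_n^\chi\times P_{n'}^\chi$.

\begin{lemma}\label{l:pairs}
There are at most $X^9$ resonant $j$. If all indices in $S\subseteq G_t$ are
regular in a window, then for any color $\chi$ and any $n\in S$,
\[\sum_{n'\in S\setminus\{n\}}\kappa^\chi(n,n')\ll X^{21},\qquad
\sum_{n'\in S\setminus\{n\}}\kappa^\chi(n,n')^2\ll X^{-7}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:mult}, $q_j$ takes each value up to $M$ at most $X$ times. This
gives the first assertion. Number consecutively the at most $3R$ points of $P_n$
within distance $1$ of the window. If the $i$-th point is close to $P_{n+j}$,
then $\|i\alpha^j+y\|\le2X/M$, with $y$ independent of $i$. Since
$|\alpha^j-a_j/q_j|\le q_j^{-2}$, this has at most $4Xq_j/M+3$ solutions among
any $q_j$ consecutive $i$. Hence
\[\kappa(n,n+j)\le(3/q_j+1/R)(4Xq_j/M+3)\ll X^{21}/M+1/q_j.\]
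We have $\sum_j1/q_j\ll X\log M$ and $\sum_{q_j>X^8}q_j^{-2}\ll X^{-7}$. It
remains to show that $\kappa^\chi(n,n+j)=0$ if $n,n+j\in S$ and $q_j\le X^8$.
For $\Delta_j\ne0$ this follows from regularity. For $\Delta_j=0$ we have
$j=ij_0$ with $1\le i\le d_0$. If two close points of $P_n$ and $P_{n+j}$ had
the same color, of depth $d$, then $i\le d$ and $d+1$ would divide $i$, which is
impossible.
\end{proof}

We now define the test by which we compare points with a Poisson process. A
\emph{configuration} is a function from a set of cells to $\Z_{\ge0}$. Let
$\Pi_\mu$ denote a random configuration whose values are independent Poisson
variables of mean $\mu$. Fix an integer $\ell\ge1$ with $b^{8\ell}\le X$. A
\emph{block} of order $0$ is a cell, and a block of order $i\ge1$ is a node
consisting of $b^{8^i\ell}$ cells. The \emph{top blocks} are those of the
largest order $k$ for which $W=b^{8^k\ell}\le X$. Thus $k\ge1$ and
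$X^{1/8}<W\le X$.

For a configuration $F$, put $Y_0(v)=F(v)$ for each cell $v$. Recursively, let
$\mu_i$ be the expectation of $Y_i$ when $F=\Pi_{b^{-\ell}}$, and for a block
$I$ of order $i+1$ put
\[Y_{i+1}(I)=\bigl(\operatorname{avg}_JY_i(J)-\mu_i\bigr)^2,\]
where the average is over the blocks $J\subset I$ of order $i$. A block of order
$i$ is \emph{marked} if $Y_i>b^{-8^i\ell/4}$ on it. In particular, a cell $v$ is
marked exactly when $F(v)\ge1$.

\begin{lemma}\label{l:marks}
We have $\mu_i\le b^{-8^i\ell/2}$. In an unmarked block of order $i+1$, the
proportion of marked blocks of order $i$ is at most $2b^{-8^i\ell/4}$.
\end{lemma}

\begin{proof}
Take $F=\Pi_{b^{-\ell}}$. For integers $p\ge1$ we have $\|Y_0\|_{L^p}\le p$ and
$4\|Y_{i+1}\|_{L^p}\le(4\|Y_i\|_{L^{2p}})^2$. Hence
$\E Y_i^2\le2^{(i+3)2^{i+1}}\le2^{8^{i+1}}$. A block of order $i+1$ contains at
least $b^{7\cdot8^i\ell}$ blocks of order $i$, and these are independent. So
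$\mu_{i+1}\le2^{8^{i+1}}b^{-7\cdot8^i\ell}\le b^{-8^{i+1}\ell/2}$. Also
$\mu_0=b^{-\ell}$. For any configuration, the average of $Y_i$ over an unmarked
block of order $i+1$ is at most $\mu_i+b^{-8^i\ell}\le2b^{-8^i\ell/2}$. Markov's
inequality gives the second assertion.
\end{proof}

The following proposition is proved in Section~\ref{s:key}.

\begin{prop}\label{p:key}
For each $t$ there is a family $\cS_t$ of signatures, with at most $X^{100m}$
members of each size $m$, such that the following holds. Let $I$ be a window
matching no member of $\cS_t$, let $\chi$ be a color, and let $\ell\ge1$ satisfy
$b^{8\ell}\le X$. Let $S$ be a set of at least $M/X$ indices, all regular in
$I$, with $\sum_{n\in S}\lambda_n^\chi\le b^{-\ell}$. Then there exist
$S'\subseteq S$ with $|S\setminus S'|\le|S|/b$, numbers $u_n\in[0,\delta)$, and
a configuration $F$ on $I$ such that
\begin{enumerate}
\item every cell of $I$ meeting $P_n^\chi+u_n$ for some $n\in S'$ is marked;
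\item the proportion of marked top blocks in $I$ is at most $3X^{-1/32}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:2}]
Call a window of $G_t$ \emph{excluded} if it matches a member of $\cS_t$. For
each generation we issue the following bans.

First let $j$ be resonant. Consider the nodes $I'$ and $J$ whose lengths lie in
$|\Delta_j|^{-1}[1,b)$ and $X^{-20}|\Delta_j|^{-1}[1,b)$, respectively. Each $J$
is a union of windows. The function
\[\psi_n(x)=q_j(\omega_{n+j}x+\eta_{n+j})-a_j(\omega_nx+\eta_n)\]
has slope $\Delta_j\omega_n$. If $\kappa(n,n+j)>0$ in some window of $J$, then
$\|\psi_n\|\le2X^9/M$ at a point within distance $1$ of $J$, and so
$\|\psi_n\|\ll X^{-20}$ on all of $J$. For given $n$, this happens for a
proportion $O(X^{-20})$ of the nodes $J\subset I'$. Let $I'$ ban those $J$ for
which it happens for at least $MX^{-10}$ indices $n$. They form a proportion
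$O(X^{-10})$. By \eqref{eq:cheap}, summing over $j$ and over generations, the
bans of this kind issued by any one node have weight $O(X^{-1+1/100})$. A window
not contained in any of the banned nodes has at most $M/X$ irregular indices.

Next let $I$ be a window that is not excluded and has at most $M/X$ irregular
indices. For each color $\chi$, of depth $d$, start with the set $S$ of regular
indices and with $\ell=1+\lfloor d/B\rfloor$. As long as $|S|\ge M/X$ and
$b^{8\ell}\le X$, apply Proposition~\ref{p:key}, replace $S$ by
$S\setminus S'$, and increase $\ell$ by $1$. After $i$ rounds $|S|\le Mb^{-i}$,
so \eqref{eq:lambda} shows that $\sum_{n\in S}\lambda_n^\chi\le b^{-\ell}$
throughout. When the process stops, this sum is at most $X^{-1/8}$. Let $I$ ban
all cells at distance less than $\delta$ from the remaining sets $P_n^\chi$, or
from the $P_n$ with $n$ irregular. Further, for each configuration obtained:
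\begin{enumerate}[(i)]
\item $I$ bans its marked top blocks;
\item each unmarked block of order $i+1$, $1\le i<k$, bans its marked blocks of
order $i$;
\item each unmarked block of order $1$ bans its first two and last two cells,
and those of its cells lying at most two places from one of its marked cells.
\end{enumerate}

There are $O(\log^3M)$ configurations per window. By \eqref{eq:cheap}, the bans
that a node issues as a window have weight $O(X^{1/100-1/32}\log^3M)$. A given
$\ell$ is used at most once per color, and only for depths $d<B\ell$, hence for
at most $(B\ell)^2$ configurations per window. By Lemma~\ref{l:marks}, the bans
(ii) and (iii) issued by any one node have weight at most
\[B\sum_{\ell\ge1}(B\ell)^2\sum_{i\ge0}14\,b^{-8^i\ell/4}\,4^{8^{i+1}\ell}
<1/8.\]
So Lemma~\ref{l:tree} applies. In the coordinate $\xi$, the lengths of all
windows and of all nodes issuing bans are bounded. Put $H=M^6$, and choose a
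root $[b^v,2b^v)$ whose length exceeds this bound by a factor $b^{2H}$. Let
$\cT$ be the resulting half-tree.

We claim that the limit $\xi$ of any infinite path in $\cT$ with no excluded
window satisfies \eqref{eq:aim}. Indeed, the window of $G_t$ on the path has at
most $M/X$ irregular indices, so the above bans were issued in it. Each
$P_n^\chi$ was either dealt with directly by the window or belongs to one of the
configurations. In the latter case, by (i) and (ii), the block of order $1$ on
the path is unmarked. By (iii), the cell on the path is at distance at least
$2\delta$ from $P_n^\chi+u_n$, and hence at least $\delta$ from $P_n^\chi$.

It remains to avoid the excluded windows. From a node of $\cT$ at least $H$
levels above the windows of $G_t$, a random path meets an excluded one with
probability at most
\[\sum_{m\ge\sqrt M}X^{100m}M^{-m/60}\le\exp(-\sqrt M),\]
by Lemma~\ref{l:sig}. Call a node of $\cT$ lying $iH$ levels below the root
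\emph{good} if the path leading to it contains no excluded window, and a random
path from it meets one in the next $H$ levels with probability at most $1/4$.
The root is good. From a good node, the probability of meeting an excluded
window between $H+1$ and $2H$ levels below is at most
$BH\exp(-\sqrt M)\le1/16$. By Markov's inequality, at least half of its
$(b/2)^H$ descendants $H$ levels below are good. By the mass distribution
principle, the limits of nested good nodes form a set of Hausdorff dimension at
least
\[\frac{\log((b/2)^H/2)}{\log b^H}\ge1-2/B\ge\gamma.\]
This proves the first assertion for $M$ larger than some $M_0=M_0(B)$.

For $M\le M_0$, choose $h$ with $12M_0B(4/b)^h\le1/4$. For each generation, let
each node of length in $(1/b,1]$ ban those nodes $J$, $h$ levels below it, that
are within distance $|J|$ of some $P_n$. There are at most $12M$ of them. By
Lemma~\ref{l:tree}, $\inf_n\|\xi\alpha^n+\eta_n\|\ge b^{-h-1}$ on a set of
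positive $\xi$ of dimension $1-1/B$. This completes the proof of the first
assertion.

Finally, let $c>c'>1/2$ and choose the $\eta_n$ independently and uniformly in
$[0,1)$. Let $L_N$ be the measure of the set of $\xi\in[-N,N]$ with
$\|\xi\alpha^n+\eta_n\|\ge c'(1-1/\alpha)$ for $0\le n<N$. For fixed $\xi$, these
conditions are independent and have a common probability less than $1/\alpha$.
Thus $\E(\alpha^NL_N)\to0$, and by Fatou's lemma $\liminf\alpha^NL_N=0$ almost
surely. But a solution of \eqref{eq:main} would give
$\alpha^NL_N\ge(c-c')(1-1/\alpha)$ for all large $N$.
\end{proof}

\section{Proof of Proposition \ref{p:key}}\label{s:key}

Fix $t$. Given $\chi$ and $\ell$, we write $\lambda=b^{-\ell}$,
$\lambda_n=\lambda_n^\chi$, and $\lambda(U)=\sum_{n\in U}\lambda_n$. Put
$\rho=(\log M)^{-7}$. Regard a configuration $F$ as placing $F(v)$ particles in
the cell $v$. Its \emph{thinning} $F^\rho$ keeps each particle independently
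with probability $\rho$. The thinning of $\Pi_\mu$ has the law of
$\Pi_{\rho\mu}$.

Because $Y_k$ is a polynomial of low degree, a marked top block can still be
detected after thinning.

\begin{lemma}\label{l:Phi}
There is a function $\Phi$ on the configurations of a top block such that
$|\Phi|\le X$ and $\E\Phi(\Pi_{\rho\lambda})\le2X^{-1/32}$, and such that
$\E\Phi(F^\rho)\ge0$ for every $F$, with $\E\Phi(F^\rho)\ge1$ if the block is
marked for $F$.
\end{lemma}

\begin{proof}
The function $V=W^{1/4}Y_k$ is nonnegative, exceeds $1$ if the block is marked,
and satisfies $\E V(\Pi_\lambda)\le W^{-1/4}\le X^{-1/32}$ by
Lemma~\ref{l:marks}. It is a polynomial in the values $F(v)$ of degree
$r=2^k\le(\log M)^{1/3}$. By induction, the absolute values of the coefficients
of $Y_i$ sum to at most $4^{2^i-1}$.

Expand each monomial of $V$ as a combination, with nonnegative coefficients, of
products of falling factorials in distinct variables $F(v)$. Multiply each such
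product of total degree $d$ by $\rho^{-d}$. This gives a polynomial $V^*$ with
\[\E V^*(F^\rho)=V(F),\qquad|V^*(F)|\le X^{1/4}(4F_{\max}/\rho)^r,\]
where $F_{\max}=\max(1,\max_vF(v))$. In particular, $|V^*(F)|\le X^{1/2}$ if
$F_{\max}\le(\log M)^9$. Put $\Phi(F)=V^*(F)$ if $F_{\max}\le\log M$, and
$\Phi(F)=X$ otherwise.

If $F_{\max}\le(\log M)^9$, then $\Phi(F^\rho)\ge V^*(F^\rho)$, so
$\E\Phi(F^\rho)\ge V(F)$. Otherwise, by Chebyshev's inequality, some value of
$F^\rho$ exceeds $\log M$ with probability at least $1/2$, so
$\E\Phi(F^\rho)\ge X/2-X^{1/2}\ge1$. Finally, $(4j/\rho)^r\le e^j$ for
$j>\log M$, whence
\[\E\Phi(\Pi_{\rho\lambda})\le\E V^*(\Pi_{\rho\lambda})
+\sum_{j>\log M}\frac{W}{j!}\,2Xe^j\le\E V(\Pi_\lambda)+1/M.\qedhere\]
\end{proof}

Let $f_n$ be the indicator function of $P_n^\chi+[0,\delta)$. Its mean value is
$\lambda_n$. For a bounded measurable function $g$ on $[0,R)$, put
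\[D_n(g,y)=\frac1{\delta R}\int_0^Rg(x)\bigl(f_n(x+y)-\lambda_n\bigr)\,dx.\]
The next lemma says that, on average over $n$, few translates of $P_n^\chi$
correlate with $g$.

\begin{lemma}\label{l:sieve}
If $|g|\le2X$, there is a set $\cL(g)\subset G_t\times\R/\Z$ with $O(MX^{33})$
elements such that, whenever $|D_n(g,y)|\ge X^{-2}$, we have
$\|\omega_ny-z\|\le1/M$ for some $(n,z)\in\cL(g)$.
\end{lemma}

\begin{proof}
Let $\hat g(\tau)=R^{-1}\int_0^Rg(x)e^{2\pi\sqrt{-1}\,\tau x}\,dx$. The function
$f_n/\delta$ has period $Q/\omega_n$, and its $j$-th Fourier coefficient is
$O(\min(1,QM/|j|))$. By Parseval's identity, the sum over $n\in G_t$ of the mean
squares of $D_n(g,\cdot)$ is
\begin{equation}\label{eq:Pars}
\ll\sum_{n\in G_t}\sum_{j\ge1}\min(1,QM/j)^2\,|\hat g(j\omega_n/Q)|^2.
\end{equation}
Since $Q\le X^8$, the terms with $j>M^3$ contribute $O(X^{18})$. If $j\le M^3$
and $j\omega_n/Q\in[\tau,\tau+1/R]$, then $|j-\tau Q/\omega_n|\le M^{2-A}$. By
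Lemma~\ref{l:mult}, this holds for at most $X$ pairs $(n,j)$. So the remaining
frequencies split into $O(X)$ families, each $1/R$-separated. For such a family
$(\tau_i)$, the large sieve inequality \cite{MV} states that
$\sum_i|\hat g(\tau_i)|^2\ll R^{-1}\int_0^R|g|^2$. Hence \eqref{eq:Pars} is
$O(X^{18})$.

For each $n$, choose a maximal $1/(2M)$-separated set of points $y$ modulo
$Q/\omega_n$ with $|D_n(g,y)|\ge X^{-2}$, and put the pairs $(n,\omega_ny)$ in
$\cL(g)$. The function $D_n(g,\cdot)$ has Lipschitz constant $O(XM)$. So the
chosen points lie in disjoint intervals of length $\gg X^{-3}/M$ on which
$|D_n|\ge X^{-2}/2$. Each interval contributes $\gg X^{-7}/(MQ)\ge X^{-15}/M$ to
the mean square. Therefore $|\cL(g)|\ll MX^{33}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
We identify every window with $[0,R)$ by translation. For a configuration $F$ on
$[0,R)$ and $s\ge0$, let $g[F,s]$ be the step function whose value on a cell $v$
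is
\[\E\bigl(\Phi(F+\Pi_{\rho s}+1_v)-\Phi(F+\Pi_{\rho s})\bigr).\]
Here $\Phi$ is evaluated on the top block containing $v$, and the expectation is
over $\Pi_{\rho s}$ only. We have $|g[F,s]|\le2X$. Put $N=\lceil X^{24}\rceil$.

We first define $\cS_t$. A \emph{trace} of color $\chi$ is the set of cells of
$[0,R)$ met by some translate of some $P_n^\chi$. As the translation runs over a
period, this set changes at most $Q(R/\delta+1)$ times. So there are at most
$M^{A+3}$ traces of each color. A \emph{fingerprint} consists of $\chi$, $\ell$,
and a list of traces of color $\chi$, each labeled by an element of
$\{1,\dots,N\}$. Let $F^{(i)}$ be the sum of the indicator functions of the
traces with label less than $i$. The \emph{container} of the fingerprint is
\[\bigcup_{i=1}^N\ \bigcup_{j=0}^N\cL\bigl(g[F^{(i)},j/N]\bigr).\]
It has at most $MX^{82}$ elements. Let $\cS_t$ consist of the signatures of any
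size $m\ge M/X^2$ that lie in the container of a fingerprint with at most
$m/\log M$ traces. There are $e^{O(m)}$ such fingerprints. So the number of
members of size $m$ is at most $e^{O(m)}(eMX^{82}/m)^m\le X^{100m}$.

Now let $I$, $\chi$, $\ell$, and $S$ be as in the statement, and let $x_0$ be
the left endpoint of $I$. Partition $S$ into sets $U_1,\dots,U_N$ with
\begin{equation}\label{eq:batch}
|U_i|\le2M/N,\qquad
\sum_{i=1}^N\ \sum_{\substack{n,n'\in U_i\\n\ne n'}}\kappa^\chi(n,n')
\ll MX^{21}/N.
\end{equation}
A uniformly random partition has these properties with positive probability, by
Lemma~\ref{l:pairs} and the inequalities of Chebyshev and Markov. By
\eqref{eq:lambda}, $\lambda(U_i)\le1/N$.

Let $T$ be a random subset of $S$ containing each index with probability $\rho$,
and let the $u_n$ be uniform in $[0,\delta)$. These choices, and the Poisson
configurations below, are all independent. For $U\subseteq S$, let $F_U(v)$ be
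the number of $n\in U$ such that $P_n^\chi+u_n$ meets the cell $v$ of $I$. Let
$\Psi(U)$ be the average, over the top blocks of $I$, of
\[\E\Phi\bigl(F_{U\cap T}+\Pi_{\rho(\lambda-\lambda(U))}\bigr).\]
By Lemma~\ref{l:Phi}, $\Psi(\emptyset)\le2X^{-1/32}$.

We construct nonrandom sets $\emptyset=S_0\subseteq\dots\subseteq S_N=S'$. Given
$S_{i-1}\subseteq U_1\cup\dots\cup U_{i-1}$, let $s_i\ge0$ be the largest
multiple of $1/N$ not exceeding $\lambda-\lambda(S_{i-1})-\lambda(U_i)$.
Consider the random function $g_i=g[F_{S_{i-1}\cap T},s_i]$, and put
\[U_i'=\{n\in U_i:|D_n(\E g_i,x_0)|\le2X^{-2}\},\qquad S_i=S_{i-1}\cup U_i'.\]

To compare $\Psi(S_{i-1})$ and $\Psi(S_i)$, write the argument of $\Phi$ in both
as $F_*+Z$, where $F_*=F_{S_{i-1}\cap T}+\Pi_{\rho s_i}$ and $Z$ is independent
of $F_*$. With $\mu=\lambda-\lambda(S_{i-1})-s_i\le2/N$, the two choices of $Z$
are
\[\Pi_{\rho\mu}\qquad\text{and}\qquad
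F_{U_i'\cap T}+\Pi_{\rho(\mu-\lambda(U_i'))}.\]
On a top block where $Z$ has $z$ particles,
\[\Phi(F_*+Z)=\Phi(F_*)+\sum_vZ(v)\bigl(\Phi(F_*+1_v)-\Phi(F_*)\bigr)
+O\bigl(Xz(z-1)\bigr).\]
Take expectations and average over the $R/(W\delta)$ top blocks. The set
$P_n^\chi+u_n$ meets a cell $v$ of $I$ with probability $\delta^{-1}\int_vf_n$.
So the linear terms for the two choices of $Z$ differ by
\[\rho W\delta\sum_{n\in U_i'}D_n(\E g_i,x_0).\]
The Poisson part of $Z$ has $O(W/N)$ expected particles in each block, and the
other part has $O(W/N)$ on average over the blocks. Two particles of
$F_{U_i'}$ in the same block come from a close pair. Hence the average of
$\E z(z-1)$ is
\[\ll(W/N)^2+W\delta\sum_{\substack{n,n'\in U_i\\n\ne n'}}\kappa^\chi(n,n').\]
Summing over $i$ and using \eqref{eq:batch}, $W\le X$, and $\delta\le1/M$, we
get
\[|\Psi(S')-\Psi(\emptyset)|\ll X^{-1}+X^3/N+X^{23}/N\ll X^{-1}.\]
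Thus $\Psi(S')\le3X^{-1/32}$. Each index contributes at most one particle to a
top block. So on each top block, the argument of $\Phi$ in $\Psi(S')$ has the
law of the thinning of $F=F_{S'}+\Pi_{\lambda-\lambda(S')}$. By
Lemma~\ref{l:Phi}, the expected proportion of top blocks marked for $F$ is at
most $\Psi(S')$. Some realization of $F$ therefore satisfies (a) and (b).

It remains to bound $|S\setminus S'|$. Let $n\in U_i\setminus U_i'$. The random
variable $D_n(g_i,x_0)$ has mean of absolute value greater than $2X^{-2}$. For
$n'\in S_{i-1}$, changing $u_{n'}$ or the membership of $n'$ in $T$ alters $g_i$
only on the top blocks meeting $P_{n'}^\chi+[0,\delta)$. These have total length
$O(RW\delta)$, and the integral of $f_n$ over them is at most
$\delta R\kappa^\chi(n,n')$. So $D_n(g_i,x_0)$ changes by
$O(X\kappa^\chi(n,n')+X^2/M)$. By the Efron--Stein inequality
\cite[Chapter~3]{BLM}, the variance of a function of independent variables is at
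most the sum of the squares of its maximal changes in each variable. By
Lemma~\ref{l:pairs}, the variance here is $O(X^{-5})$. Consequently
\begin{equation}\label{eq:caught}
|D_n(g_i,x_0)|\ge X^{-2}
\end{equation}
with probability $1-O(1/X)$.

By Markov's inequality, there is an outcome in which $|T|\le2\rho|S|$ and
\eqref{eq:caught} holds for at least half of the indices in $S\setminus S'$.
Form a fingerprint from the traces on $I$ of the sets $P_n^\chi+u_n$,
$n\in S'\cap T$, using the label $i$ when $n\in U_i$. Its container includes
$\cL(g_i)$ for every $i$.

Assume that $|S\setminus S'|>|S|/b$. Then some residue class modulo $K$ contains
$m\ge|S|/(2bK)$ indices satisfying \eqref{eq:caught}. By Lemma~\ref{l:sieve},
$I$ matches a signature of size $m$ lying in the container. Moreover,
\[m\ge M/X^2,\qquad|T|\le4b\rho Km\le m/\log M.\]
So this signature belongs to $\cS_t$, contrary to the hypothesis on $I$.
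\end{proof}

\section{Proof of Theorem \ref{t:1}}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $c$ be the constant of Theorem~\ref{t:2} for $\gamma=1/2$, and let
$c_0=\min(1/3,c/8)$. If $|\alpha|\le8$, the complement of $I$ has length
\[1-|\alpha|^{-c_0}\le c_0(|\alpha|-1)\le c\,(1-1/|\alpha|).\]
Apply Theorem~\ref{t:2} with $-\eta_n$ equal to the midpoint of this complement.

If $|\alpha|>8$, the classical nested interval argument suffices. The interval
$I$ contains a closed interval $I'$ of length $2/|\alpha|$. Let
$J_0\subset(0,\infty)$ be a lift of $I'$. If $\alpha^nJ_n$ is a lift of $I'$,
then $\alpha^{n+1}J_n$ has length $2$, and so contains a lift
$\alpha^{n+1}J_{n+1}$ of $I'$. Take $\xi\in\bigcap_{n\ge0}J_n$.
\end{proof}

\end{document}
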